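# A short proof of Holmer's theorem on KdV solitons in a slowly varying potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmer proved that a KdV soliton in a slowly varying potential $b_0(hx,ht)$ follows an explicit ODE up to times of order $h^{-1}\log h^{-1}$, with an $H^1$ error of order $h^{1/2}$. We give a short, elementary proof. An explicit second-order operator turns the equation for the error into a perturbed Airy equation, and a weighted $L^2$ estimate then controls the error near the soliton. The proof uses no spectral theory, no coercivity of the linearized energy and no Martel–Merle virial inequality. It also shows that the error near the soliton is of order $h$ at each time.

## 1. Introduction

Let $Q_c(x)=2c^2\operatorname{sech}^2(cx)$ and $\langle f,g\rangle=\int fg\,dx$. Given a real function $b_0(X,\tau)$, numbers $A_0\in\mathbb R$ and $C_0>0$, and $0<h\ll1$, let $u$ solve

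$$u_t=\partial_x(-u_{xx}-3u^2+bu),\qquad b(x,t)=b_0(hx,ht),\qquad u(x,0)=Q_{C_0}(x-A_0/h).\tag{1}$$

Let $(A,C)(\tau)$ solve

$$A'=4C^2-b_0(A,\tau),\qquad C'=\tfrac13C\,\partial_Xb_0(A,\tau),\qquad (A,C)(0)=(A_0,C_0).\tag{2}$$

For parameters $a(t),c(t)$ put $\eta=Q_{c}(\cdot-a)$ and $v=u-\eta$. The orthogonality conditions are

$$\langle v,\eta\rangle=\langle v,(x-a)\eta\rangle=0.\tag{3}$$

**Theorem A** (Holmer [H]). *Let $b_0\in C_c^\infty(\mathbb R^2)$ and $\delta>0$. Let $T_*\le\infty$ be maximal such that $\delta\le C\le\delta^{-1}$ on $[0,T_*)$, and put $T=h^{-1}\min(T_*,\delta\log h^{-1})$. For small $h$ there are $a(t),c(t)$ satisfying (3) such that, for $0\le t\le T$,*

$$\|v\|_{L^\infty_{[0,t]}H^1}+\|e^{-\epsilon|x-a|}v\|_{L^2_{[0,t]}H^1}\lesssim h^{1/2}e^{Kht},$$

$$|a(t)-h^{-1}A(ht)|\lesssim e^{Kht},\qquad |c(t)-C(ht)|\lesssim he^{Kht}.$$

*Here $\epsilon>0$ depends only on $\delta$, and the other constants depend only on $\delta$ and $b_0$.*

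### Previous work

Dejak and Sigal [DS] reached the time scale $h^{-1}$ for small potentials. Muñoz [Mu] obtained an $O(h^{1/2})$ error for a related equation with a slowly varying nonlinearity.

To my knowledge, Holmer's is the only proof of Theorem A in the literature. He credits notes of G. Perelman for the use of the virial identity. Besides modulation and comparison with (2), his proof has three ingredients:

1. Coercivity of $4c^2-\partial_x^2-6Q_c$ under (3), obtained from the Pöschl–Teller spectrum.
2. The local virial inequality of Martel and Merle [MM2]. This is quoted, and it rests on a second, harder positivity theorem from [MM1].
3. A coupled virial and energy argument on intervals of length comparable to $h^{-1}$, iterated about $\log h^{-1}$ times.

Later work on other equations with slowly varying potentials keeps the virial and energy scheme [HZ1, HM]. There the virial estimate is proved in Martel's dual form [Ma], which needs a coercivity estimate and a regularization.

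Another known route to local decay is the method of Pego and Weinstein [PW]. It rests on a spectral analysis of the linearized flow in exponentially weighted spaces, and was applied to other forcings of KdV in [WH, HZ2].

### What is new

We prove the following stronger theorem without ingredients 1–3 and without the Pego–Weinstein spectral analysis. The only outside input from PDE theory is the classical local existence of smooth solutions.

**Theorem 1.** *Let $b_0\in C^\infty(\mathbb R^2)$ be bounded together with all its derivatives, with $|\partial_Xb_0|,|\partial_X^2b_0|\le B$. Let $0<\delta\le1$ and $\epsilon=\delta/4$. There is $K=K(\delta,B)$ with the following property. Suppose that $T>0$, $L\ge1$, $0<h\le e^{-4KL}$, and*

- *(i) $\delta\le C(\tau)\le\delta^{-1}$ for $0\le\tau\le hT$;*
- *(ii) $b_0(\cdot,\tau)=0$ for $L<\tau\le hT$ (no condition if $L\ge hT$).*

*Then there are $C^1$ functions $a,c$ on $[0,T]$, starting at $(A_0/h,C_0)$ and satisfying (3), such that for $0\le t\le T$*

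$$\|v(t)\|_{H^1}+\|e^{-\epsilon|x-a|}v\|_{L^2_{[0,T]}H^1}\le e^{KL}h^{1/2},$$

$$\|e^{-\epsilon|x-a|}v(t)\|_{H^1}+|c(t)-C(ht)|\le e^{KL}h,\qquad |a(t)-h^{-1}A(ht)|\le e^{KL}ht .$$

**Theorem 1 implies Theorem A.** If $T_*=0$ there is nothing to prove. Otherwise $\delta\le1$, and (i) holds by continuity. Since $b_0$ has compact support, (ii) holds with some $L$ depending only on $b_0$. Thus $e^{KL}$ depends only on $\delta$ and $b_0$. Finally, $ht\le e^{ht}$. ∎

So under Holmer's hypotheses the exponential factors and the logarithmic restriction on time can be dropped, with linear growth in the position error. We also obtain the pointwise-in-time local bound of order $h$, which [H] mentions as slightly stronger than the estimate proved there.

The method does not depend on $b_0$ being switched off. For a time-independent potential, for example, take $L=1+hT$. This gives bounds of Holmer's form as long as (i) holds and $1+hT\le(4K)^{-1}\log h^{-1}$.

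### The idea and its sources

The operator

$$S=\partial_x^2+4c\tanh(cx)\,\partial_x+4c^2$$

annihilates both tangent vectors to the soliton family and removes the soliton from the linearized equation. Kato's identity [K] then shows that the transformed error is damped in a one-sided exponential weight. The forcing has size $h$, so the weighted error has size $h$. In the unweighted estimate, every term containing the soliton is then a small source term. This is why no coercivity is needed.

Pairing a weighted norm with an unweighted one is the scheme of [PW], and time-dependent exponential weights also appear in [WH]. Removing the soliton by a transformation is the idea behind the Miura, Bäcklund and Darboux arguments of [MV, Mi, KMM].

Lemma 2 below is a physical-space form of the classical solution of linearized KdV by squared eigenfunctions [S]. Indeed, $\int e^{2ikx}Sf\,dx=4\int[e^{ikx}(ik-c\tanh cx)]^2f\,dx$. We verify the lemma by differentiation. Unlike Holmer's method, it is special to the quadratic nonlinearity.

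## 2. Three lemmas

**Conventions.** From now on, constants in $\lesssim$ and $O(\cdot)$ depend only on $\delta$ and $B$. We always have $\delta/2\le c\le2/\delta$, so $c\ge2\epsilon$. Write $Q=Q_c$ and

$$Z=\partial_cQ=4c\operatorname{sech}^2(cx)\,(1-cx\tanh cx).$$

We have $Q''=4c^2Q-3Q^2$ and $\int Q^2=\frac{16}3c^3$. The latter formula and parity give

$$\langle Z,Q\rangle=8c^2,\qquad\langle Q',xQ\rangle=-\tfrac83c^3,\qquad\langle Q',Q\rangle=\langle Z,xQ\rangle=0.\tag{4}$$

Put

$$p=4c\tanh(cx),\qquad S=\partial_x^2+p\,\partial_x+4c^2,\qquad D=-\partial_x^3+4c^2\partial_x .$$

**Lemma 2** (removing the soliton). *We have $SQ'=SZ=0$, and for every smooth $f$,*

$$S\big(Df-6(Qf)'\big)=DSf .$$

*Proof.* Directly from the definitions,

$$p'=2Q,\qquad pQ=-2Q',\qquad pQ'=4Q^2-8c^2Q .$$

These relations and the formula for $Q''$ give $S(Qf)=Q(f''+Qf)$ and $(\log Q)''+Q=0$. Differentiating the last equation in $x$ and in $c$ shows that $Q'/Q$ and $Z/Q$ solve $f''+Qf=0$. Hence $SQ'=SZ=0$.

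Next, by the Leibniz rule,

$$\begin{aligned}
SDf-DSf&=3p'f'''+3p''f''+(p'''-4c^2p')f'\\
&=6\,(Qf'''+Q'f''-Q^2f'),\\[2pt]
S\big((Qf)'\big)&=Qf'''+(3Q'+pQ)f''+(3Q''+2pQ'+4c^2Q)f'+(SQ')f\\
&=Qf'''+Q'f''-Q^2f' .
\end{aligned}$$

Comparing the two expressions proves the identity. ∎

Call a weight $\psi=e^\phi$ *admissible* if $|\phi(0)|\le1$ and $|\phi'|\le\epsilon$. Write

$$\|f\|_\psi^2=\int\psi f^2,\qquad n(f)=\|f\|_\psi+\|f'\|_\psi+\|f''\|_\psi .$$

For such a weight, $\psi^{\pm1}\lesssim e^{\epsilon|x|}$. On the other hand, $Q$ and its derivatives in $x$ and $c$ are $O(e^{-3\epsilon|x|})$, even after multiplication by a fixed power of $x$. These functions therefore absorb any factor $\psi^{\pm1}$ or $\psi^{\pm1/2}$. We use this without further comment.

**Lemma 3** (recovering the error). *Let $\psi$ be admissible. If $w$ is smooth, $n(w)<\infty$ and $\langle w,Q\rangle=\langle w,xQ\rangle=0$, then $n(w)\lesssim\|Sw\|_\psi$.*

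*Proof.* Put $g=Sw$ and

$$G(x,y)=\frac{\cosh^2cy}{\cosh^2cx}\left[\frac{\tanh cx-\tanh cy}{c}+(x-y)\tanh cx\,\tanh cy\right].$$

As a function of $x$, this is a linear combination of $Q'$ and $Z$, with $G(y,y)=0$ and $G_x(y,y)=1$. Hence $f(x)=\int_0^xG(x,y)g(y)\,dy$ solves $Sf=g$.

For $y$ between $0$ and $x$ we have $\cosh cy/\cosh cx\le2e^{-c|x-y|}$, so

$$|G|+|G_x|\lesssim(1+|x-y|)e^{-4\epsilon|x-y|}.$$

Since $\psi(x)\le e^{\epsilon|x-y|}\psi(y)$, Young's convolution inequality gives $\|f\|_\psi+\|f'\|_\psi\lesssim\|g\|_\psi$.

Now $S(w-f)=0$, so $w=f+\alpha_1Q'+\alpha_2Z$. Pairing with $xQ$ and $Q$ and using (4) gives $|\alpha_1|+|\alpha_2|\lesssim\|f\|_\psi$. This bounds $w$ and $w'$. Finally, $w''=g-pw'-4c^2w$. ∎

We shall use Kato's identity, which follows by integration by parts. If $g_t=\partial_x(-g_{xx}+Wg+R_1)+R_0$, then

$$\begin{aligned}
\frac d{dt}\int\psi g^2={}&-3\int\psi_xg_x^2+\int(\psi_t+\psi_{xxx}-W\psi_x+W_x\psi)\,g^2\\
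&+2\int\big(\psi gR_0-(\psi g)_xR_1\big).
\end{aligned}\tag{5}$$

In our application $W$ is close to $4c^2$ near the soliton. It may be negative far away, because $b$ is not small. We compensate by letting the weight decrease in time. Define

$$\lambda(t)=\begin{cases}h,&t\le L/h,\\0,&t>L/h,\end{cases}\qquad\text{so that}\qquad\int_0^\infty\lambda=L,\quad\int_0^\infty\lambda^2=Lh .$$

**Lemma 4** (the weight). *Let $\sigma=\epsilon e^{-2BL}$. There is a weight $\psi(x,t)$, admissible for each $t\ge0$, smooth in $x$, and continuous and piecewise smooth in $t$, such that*

$$\sigma\psi\le\psi_x\le\epsilon\psi,\qquad\psi_t+B\lambda|x|\psi_x\le0,\qquad\psi_{xxx}\le7\epsilon^2\psi_x .$$

*Proof.* Let $k=B\min(ht,L)$, $\rho=(1+\epsilon^2x^2)^{1/2}$ and $s=\epsilon x/\rho\in(-1,1)$. Take $\psi=e^\phi$ with

$$\phi=e^{-BL}(\epsilon x\cosh k-\rho\sinh k).$$

Then $|\phi(0,t)|\le1$, and

$$\phi_x=\epsilon e^{-BL}(\cosh k-s\sinh k)\in[\sigma,\epsilon],\qquad\phi_t=-B\lambda\,\frac\rho\epsilon\,\phi_x\le-B\lambda|x|\phi_x .$$

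Since $s'=\epsilon\rho^{-3}>0$, we have $\phi_{xx}\le0$. Also

$$-s''=3\epsilon^2s\rho^{-4}\le3\epsilon^2(1-s^2)\le6\epsilon^2(1-s),$$

and $\sinh k\le\cosh k$, so $\phi_{xxx}\le6\epsilon^2\phi_x$. Therefore $\psi_{xxx}=(\phi_x^3+3\phi_x\phi_{xx}+\phi_{xxx})\psi\le7\epsilon^2\psi_x$. ∎

## 3. Proof of Theorem 1

The letter $M$ denotes quantities of the form $e^{K'L}$ with $K'=K'(\delta,B)$. It may change from line to line. Since $L\ge1$, it absorbs $L$, $\sigma^{-1}$ and all implicit constants. "Small $h$" means $Mh^{1/4}\le1$. Only finitely many $M$ occur, so the hypothesis $h\le e^{-4KL}$ ensures this once $K$ is large.

The solution $u$ belongs to $C^1([0,\infty);H^j)$ for every $j$, and each $\|e^{\epsilon x}\partial_x^ju\|_{L^2}$ is bounded on bounded time intervals. These standard qualitative facts are checked in the appendix. They justify the integrations by parts below and make the weighted norms continuous in time.

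### Step 0. Setup

Put $w=u(\cdot+a,t)-Q_c$, so that $w(x)=v(x+a)$. Condition (3) says that

$$\Phi(t,c,a):=\big(\langle w,Q\rangle,\langle w,xQ\rangle\big)=0 .$$

By (4), the Jacobian matrix of $\Phi$ in $(c,a)$ is $-\operatorname{diag}(8c^2,\frac83c^3)+O(\|w\|_{L^2})$. The implicit function theorem gives a unique local $C^1$ branch $(a(t),c(t))$ of solutions starting at $(A_0/h,C_0)$, where $w=0$.

Let $\psi$ be the weight of Lemma 4, and put

$$n=n(w(t)),\qquad\bar a=h^{-1}A(ht),\qquad\bar c=C(ht).$$

Let $[0,T_1)\subset[0,T)$ be the largest interval on which the branch exists and

$$n+\|w\|_{H^1}+|c-\bar c|\le h^{1/4}.\tag{6}$$

The left side vanishes at $t=0$, so $T_1>0$. We work on $[0,T_1)$. There, (i) gives $\delta/2\le c\le2/\delta$ for small $h$.

Define

$$\beta(x,t)=b(x+a,t)-b(a,t),\qquad\mu=\dot a-4c^2+b(a,t),\qquad W=4c^2+\mu+\beta .$$

By the hypotheses on $b_0$,

$$|\beta|\le B\lambda|x|,\qquad|\beta_x|\le B\lambda,\qquad|\beta_{xx}|\le B\lambda^2.\tag{7}$$

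Equation (1) becomes

$$w_t=Dw-6(Qw)_x+N_x+\mu Q'-\dot cZ,\qquad N=(\mu+\beta)w+\beta Q-3w^2.\tag{8}$$

### Step 1. The parameters

For $Y=Q$ and $Y=xQ$, differentiating $\langle w,Y\rangle=0$ gives

$$\langle w_t,Y\rangle+\dot c\,\langle w,\partial_cY\rangle=0.$$

Insert (8) and move the $x$-derivatives onto $Y$. By (4) and (7), we get $|\mu|+|\dot c|\lesssim\lambda+n+n(|\mu|+|\dot c|)$. Since $n$ is small,

$$|\mu|+|\dot c|\lesssim\lambda+n.\tag{9}$$

For $Y=Q$ we can say more, because

$$\langle Dw-6(Qw)_x,Q\rangle=\langle w,(Q''-4c^2Q+3Q^2)'\rangle=0$$

and

$$\langle(\beta Q)_x,Q\rangle=\tfrac12\int\beta_xQ^2=\tfrac83c^3b_x(a,t)+O(\lambda^2).$$

Apart from $-8c^2\dot c$, the remaining terms are $O(n(\lambda+n))$ by (9). Hence

$$|\dot c-\tfrac13c\,b_x(a,t)|\lesssim\lambda^2+n^2.\tag{10}$$

### Step 2. The weighted estimate

Put $g=Sw$ and apply $S$ to (8). Lemma 2 and the identity $S(N_x)=(SN)_x-2QN_x$ give

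$$g_t=\partial_x(-g_{xx}+Wg+R_1)+R_0,$$

where

$$\begin{aligned}
R_1&=SN-(\mu+\beta)g=2\beta_xw_x+(\beta_{xx}+p\beta_x)w+S(\beta Q)-3S(w^2),\\
R_0&=-2QN_x+\dot c\,\big((\partial_cp)w_x+8cw\big).
\end{aligned}$$

The functions $p$ and $\partial_cp$ are bounded. By the embedding $H^1\subset L^\infty$,

$$\|S(w^2)\|_\psi+\|(w^2)_x\|_\psi\lesssim\|w\|_{L^\infty}\,n+\|w_x\|_{L^2}\|\psi^{1/2}w_x\|_{L^\infty}\lesssim\|w\|_{H^1}\,n .$$

The terms of $R_0$ and $R_1$ that do not involve $w$ have weighted norm $O(\lambda)$. Those linear in $w$ have weighted norm $O((\lambda+|\mu|+|\dot c|)n)$; note that an undifferentiated $\beta$ is always multiplied by $Q$ or one of its derivatives. So (6), (9) and Lemma 3 give

$$\|R_0\|_\psi+\|R_1\|_\psi\lesssim\lambda+h^{1/4}\|g\|_\psi .$$

For small $h$ we have $4c^2+\mu\ge15\epsilon^2$. By (7) and Lemma 4,

$$\psi_t+\psi_{xxx}-W\psi_x\le-8\epsilon^2\psi_x\le-8\epsilon^2\sigma\psi .$$

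Put $\gamma=4\epsilon^2\sigma$ and $J^2=\|g\|_\psi^2+\|g_x\|_\psi^2$. Since $8\epsilon^2\le3$, identity (5) yields

$$\frac d{dt}\|g\|_\psi^2+2\gamma J^2\lesssim\lambda J+h^{1/4}J^2 .$$

Because $\gamma^{-1}\le M$, the last term can be absorbed for small $h$. Applying Young's inequality to $\lambda J$, we obtain

$$\frac d{dt}\|g\|_\psi^2+\gamma\|g\|_\psi^2\le M\lambda^2 .$$

Now $g(0)=0$, $\lambda\le h$ and $\int\lambda^2\le Lh$. Integrating and using Lemma 3 once more, we conclude that

$$n\le Mh,\qquad\int_0^{T_1}(\lambda^2+n^2)\,dt\le Mh.\tag{11}$$

### Step 3. The unweighted estimate

Treat every term of (8) that contains the soliton as a source:

$$w_t=\partial_x(-w_{xx}-3w^2+Ww)+F,\qquad F=(\beta Q-6Qw)_x+\mu Q'-\dot cZ .$$

By (7) and (9), $\|\psi^{-1/2}F\|_{L^2}\lesssim\lambda+n$. Let

$$E=\int\big(\tfrac12w^2+\tfrac12w_x^2-w^3\big).$$

By (6), $E$ is comparable to $\|w\|_{H^1}^2$. This functional is conserved by the unperturbed KdV flow, so only $(Ww)_x$ and $F$ contribute to its derivative:

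$$\dot E=\int\Big[\beta_x\big(\tfrac12w^2+\tfrac32w_x^2-2w^3\big)+\beta_{xx}ww_x\Big]+\langle w-w_{xx}-3w^2,F\rangle .$$

The pairing is $O(n\|\psi^{-1/2}F\|_{L^2})$. Hence

$$\dot E\lesssim\lambda E+\lambda^2+n^2 .$$

Since $E(0)=0$ and $\int\lambda\le L$, Gronwall's inequality and (11) give

$$\|w\|_{H^1}^2\le Mh.\tag{12}$$

### Step 4. The trajectory

By (2), $\dot{\bar a}=4\bar c^2-b(\bar a,t)$ and $\dot{\bar c}=\frac13\bar c\,b_x(\bar a,t)$. Put $d=|c-\bar c|+\lambda|a-\bar a|$. Estimates (9) and (10) give

$$|\dot a-\dot{\bar a}|\lesssim d+\lambda+n,\qquad|\dot c-\dot{\bar c}|\lesssim\lambda d+\lambda^2+n^2.\tag{13}$$

The function $d$ vanishes at $t=0$. It is locally Lipschitz except at $t=L/h$, where it can only jump down. By (13), it satisfies almost everywhere the same inequality as $E$:

$$\dot d\lesssim\lambda d+\lambda^2+n^2.$$

Hence $d\le Mh$. The first bound in (13) then gives $|\dot a-\dot{\bar a}|\le Mh$. Thus

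$$|c-\bar c|\le Mh,\qquad|a-\bar a|\le Mht.\tag{14}$$

### Conclusion

By (11), (12) and (14), the left side of (6) is at most $Mh^{1/2}\le\frac12h^{1/4}$ for small $h$. By (9), $\dot a$ and $\dot c$ are bounded, so the branch extends to $T_1$, and the implicit function theorem applies there. If $T_1<T$, the branch and (6) would continue beyond $T_1$, contradicting maximality. So $T_1=T$.

Finally, $\|v\|_{H^1}=\|w\|_{H^1}$. Also $\|e^{-\epsilon|x-a|}v\|_{H^1}\lesssim n$, because $e^{-\epsilon|x|}\lesssim\psi^{1/2}$. For $K$ large, (11), (12) and (14) are therefore the estimates of Theorem 1. ∎

## Appendix. Smoothness and decay of the solution

These facts are classical for $b=0$ [BS, K], and we check that $b$ does not affect them. Constants here may depend on $u$, $b$ and a bounded time interval. None of them enters the estimates above.

*Smoothness.* For data in $\bigcap_jH^j$, the energy method gives a unique local solution in $\bigcap_jC^1_tH^j$, which continues as long as $\|u\|_{H^2}$ stays bounded. The term $(bu)_x$ only adds $O(\|u\|_{H^j}^2)$ to the $H^j$ energy inequality.

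The functionals

$$I_0=\int u^2,\qquad I_1=\int(u_x^2-2u^3),\qquad I_2=\int(u_{xx}^2-10uu_x^2+5u^4)$$

are conserved by KdV, so along (1) we have $\dot I_j=\langle I_j'(u),(bu)_x\rangle$. Integration by parts gives $\dot I_0=O(I_0)$. For $j=1,2$ it gives $\dot I_j=O(1+\|u\|_{H^j}^2)$ once $\|u\|_{H^{j-1}}$ is bounded. Gronwall's inequality bounds the $L^2$, $H^1$ and $H^2$ norms in turn, so $u$ is global.

*Decay on the right.* For $r>0$ let $\omega=(r+e^{-2\epsilon x})^{-1}$. This weight is bounded and increasing, and $|\omega'|+|\omega'''|=O(\omega)$ uniformly in $r$. The function $z=\partial_x^ju$ solves

$$z_t=\partial_x\big(-z_{xx}+(b-3u)z\big)+R_0,$$

where $R_0$ is a combination of $u,\dots,\partial_x^ju$ with bounded coefficients. By (5), the sum $P=\sum_{j\le m}\int\omega(\partial_x^ju)^2$ satisfies $\dot P\le\kappa P$, with $\kappa$ independent of $r$. Since $C_0\ge\delta=4\epsilon$, the value $P(0)$ is bounded uniformly in $r$. Gronwall's inequality and monotone convergence as $r\to0$ bound $\|e^{\epsilon x}\partial_x^ju\|_{L^2}$.
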